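\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On restriction to fixed points in equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Chang--Skjelbred theorem, in the form
stated by Brion and Vergne, which does not rely on the localization
theorem. One Gysin map reduces it to the fact that a polynomial
divisible by pairwise coprime polynomials is divisible by their
product. The same map describes the image of restriction to fixed
points when equivariant cohomology is not free.
\end{abstract}

\section{A direct proof of the precise localization theorem}

Let $T$ be a compact torus and let $X$ be a metrizable $T$-space. We
write $H^*_T(X)$ for its rational equivariant cohomology. This is an
algebra over the polynomial ring $S_T=H^*_T(pt)$, in which a weight of
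$T$ is identified with the first Chern class of the corresponding line
bundle. For a subtorus $\Gamma$ of $T$, we have the restriction maps
$$i_T^*:H^*_T(X)\to H^*_T(X^T),\qquad
i_{T,\Gamma}^*:H^*_T(X^{\Gamma})\to H^*_T(X^T).$$
Their common target $S_T\otimes_{\bf Q}H^*(X^T)$ is a free
$S_T$-module.

Cohomology is that of Alexander--Spanier. We use the exact sequence of
a pair, cup products, excision and, as in \cite{BV}, {\sl continuity}:
if $Z\subset X$ is closed and invariant, then
$H^*_T(Z)=\varinjlim H^*_T(U)$, where $U$ runs over the invariant open
neighborhoods of $Z$. (This is \cite{Sp} Theorem 6.6.2, applied in
each degree to $X\times_T E$, where $E$ is a compact approximation of
the universal $T$-bundle.)

We prove the following statement, which is Theorem 1 of Brion and
Vergne \cite{BV} and goes back to Chang and Skjelbred \cite{CS}.

\begin{theorem}
Suppose that

\noindent
(i) $X$ embeds equivariantly in a finite-dimensional real
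representation $V$ of $T$;

\noindent
(ii) $H^*_T(X)$ is free over $S_T$.

\noindent
Then $i_T^*$ is injective. A class in $H^*_T(X^T)$ lies in its image
if and only if it lies in the image of $i_{T,\Gamma}^*$ for every
subtorus $\Gamma\subset T$ of codimension one.
\end{theorem}

The proof in \cite{BV} begins with the localization theorem for each
$X^{\Gamma}$, obtained from a covering by sets which map to orbits,
the cohomology of these orbits, and two Mayer--Vietoris arguments. It
then extends coordinate functions over a ring of fractions and bounds
their denominators. The accounts in \cite{Br} \S 2 and \cite{Li}
\S 9.2 also combine localization with a study of denominators. Another
approach, through Cohen--Macaulay modules, yields longer exact
sequences (see \cite{AFP} and the survey \cite{Fr}). We keep from
\cite{BV} the use of continuity and of unique factorization in $S_T$,
and replace the other steps by the construction of one map from
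$H^*_T(X^T)$ back to $H^*_T(X)$.

The ingredients of this construction are classical. Its model is the
Gysin map of the fixed point set of a manifold \cite{AB}. We attach it
to the ambient representation instead of the normal bundle, in the
manner of the localized top Chern class of \cite{Fu} \S 14.1. Then no
smoothness is needed, and the Euler class is a scalar. Euler classes
of representations were used for localization by tom Dieck \cite{tD},
and multiplying relative lifts of classes is the cup-length argument
of Lusternik--Schnirelmann theory. What we add is assertion (c) below
and the resulting proof of Theorem 1, which we have not found in the
literature.

Under assumption (i), write $V=V^T\oplus{\bf C}^n$, where $T$ acts on
the coordinates $z_1,\ldots,z_n$ of ${\bf C}^n$ by non-zero weights
$\chi_1,\ldots,\chi_n$. For $\Gamma$ of codimension one, put
$$e=\chi_1\cdots\chi_n,\qquad
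e_{\Gamma}=\prod_{j:\ \chi_j\ {\rm trivial\ on}\ \Gamma}\chi_j .$$
A non-zero weight is trivial on exactly one such $\Gamma$, and
proportional weights give the same $\Gamma$. So the $e_{\Gamma}$,
almost all of which equal $1$, are pairwise coprime in $S_T$, and
their product is $e$.

\begin{lemma}
Under assumption (i), there is an $S_T$-linear map
$g:H^*_T(X^T)\to H^*_T(X)$ such that

\noindent
(a) $g(i_T^*x)=ex$ for all $x\in H^*_T(X)$;

\noindent
(b) $i_T^*g(v)=ev$ for all $v\in H^*_T(X^T)$;

\noindent
(c) $g(v)$ is divisible by $e_{\Gamma}$ if $v$ is in the image of
$i_{T,\Gamma}^*$.
\end{lemma}

\noindent
{\sl Proof.} On the open set $X_j=\{z_j\neq0\}$ of $X$, the coordinate
$z_j$ is a nowhere vanishing equivariant section of the line bundle
with Chern class $\chi_j$. Hence $\chi_j$ vanishes on $X_j$, and we
may lift it to a class $\tau_j\in H^2_T(X,X_j)$. The union of the
$X_j$ is $X\setminus X^T$, so that $e$ lifts to
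$$\tau=\tau_1\cdots\tau_n\in H^{2n}_T(X,X\setminus X^T).$$

Given $v\in H^*_T(X^T)$, extend it to a class $u$ on an invariant open
neighborhood $U$ of $X^T$. Define $g(v)$ as the image of
$\tau|_U\cdot u$ under
$$H^*_T(U,U\setminus X^T)\simeq H^*_T(X,X\setminus X^T)\to H^*_T(X),$$
where the isomorphism is excision. Shrinking $U$ does not change the
result, and any two extensions of $v$ agree near $X^T$. Thus $g$ is
well defined and $S_T$-linear. The choice $U=X$, $u=x$ gives (a). By
construction $g(v)|_U=eu$, which gives (b).

If $v$ extends to $X^{\Gamma}$, then by continuity we may take for $U$
a neighborhood of $X^{\Gamma}$. Write $\tau=\tau'\tau''$, where
$\tau'$ is the product of the $\tau_j$ with $\chi_j$ trivial on
$\Gamma$, and $\tau''$ is the product of the others. Then $\tau'$
lifts $e_{\Gamma}$. The $z_j$ which occur for $\tau''$ have
$X^{\Gamma}$ as their common zero set, so that
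$\tau''\in H^*_T(X,X\setminus X^{\Gamma})$. By excision,
$\tau''|_U\cdot u$ is the restriction of a class
$w\in H^*_T(X,X\setminus X^{\Gamma})$. Now
$\tau'w\in H^*_T(X,X\setminus X^T)$ restricts to $\tau|_U\cdot u$.
Therefore $g(v)$ is the image of $\tau'w$ in $H^*_T(X)$, which is
$e_{\Gamma}$ times the image of $w$. This proves (c).
\medskip

\noindent
{\sl Proof of Theorem 1.} If $i_T^*x=0$, then $ex=0$ by (a), and $x=0$
by (ii).

A class which extends to $X$ extends to every $X^{\Gamma}$.
Conversely, let $v\in H^*_T(X^T)$ extend to every $X^{\Gamma}$. By
(c), each coordinate of $g(v)$ in a basis of $H^*_T(X)$ is divisible
by all the $e_{\Gamma}$, and hence by their product $e$. So $g(v)=ex$
for some $x\in H^*_T(X)$. By (b) we have $ev=e\,i_T^*x$ in the free
module $H^*_T(X^T)$, whence $v=i_T^*x$. This completes the proof.

\section{Spaces whose equivariant cohomology is not free}

We now drop assumption (ii), and show that $g$ still determines all
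the images in Theorem 1. Set $M=H^*_T(X)$, and let
$I\subset H^*_T(X^T)$ be the intersection of the images of the
$i_{T,\Gamma}^*$. Here and below, $\Gamma$ denotes a subtorus of
codimension one.

\begin{theorem}
Under assumption (i), the kernel of $i_T^*$ consists of the classes
killed by $e$, and
$${\rm im}\,i_T^*=g^{-1}(eM),\qquad
{\rm im}\,i_{T,\Gamma}^*=g^{-1}(e_{\Gamma}M).$$
If $i_T^*$ is injective, then $g$ induces an isomorphism
$$I/{\rm im}\,i_T^*\ \simeq\
\Bigl(\bigcap_{\Gamma}e_{\Gamma}M\Bigr)\big/\,eM.$$
\end{theorem}

\noindent
{\sl Remarks.}
1) When $i_T^*$ is injective, its inverse is given on its image by the
formula $v\mapsto g(v)/e$.
\smallskip

\noindent
2) The conclusion of Theorem 1 holds if and only if $e$ is not a zero
divisor on $M$ and $\bigcap_{\Gamma}e_{\Gamma}M=eM$. So the two
consequences of freeness used in Section 1 are also necessary. Under
finiteness and local contractibility assumptions, Allday, Franz and
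Puppe showed that this conclusion is equivalent to the reflexivity of
$M$ (see \cite{AFP} Theorem 1.1).
\medskip

\noindent
{\sl Proof.} If $i_T^*x=0$, then $ex=0$ by Lemma 1 (a). The converse
holds because $H^*_T(X^T)$ is free. Assertion (a) also shows that $g$
maps ${\rm im}\,i_T^*$ onto $eM$, and we have seen that $g(v)=ex$
implies $v=i_T^*x$. This gives the first equality.

For the second one, Lemma 1 (c) provides one inclusion. If
$g(v)=e_{\Gamma}x$, then $(e/e_{\Gamma})v=i_T^*x$ by (b). Thus
$e/e_{\Gamma}$ kills the class of $v$ in the cokernel $C$ of
$i_{T,\Gamma}^*$, and it suffices to check that a weight $\chi$ which
is non-trivial on $\Gamma$ acts injectively on $C$. Choose a splitting
$T=\Gamma\times S^1$. As $\Gamma$ acts trivially on $X^{\Gamma}$, the
K\"unneth formula gives $C=S_{\Gamma}\otimes_{\bf Q}C'$, where $C'$ is
the corresponding cokernel for $S^1$. Filter $C$ by the degree in
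$S_{\Gamma}$. On leading terms, $\chi$ acts as multiplication by the
non-zero element $\chi|_{\Gamma}$ of $S_{\Gamma}$, and this is
injective.

Finally, suppose that $i_T^*$ is injective, and let
$x\in\bigcap_{\Gamma}e_{\Gamma}M$. In the free module $H^*_T(X^T)$,
the class $i_T^*x$ is divisible by every $e_{\Gamma}$. Hence
$i_T^*x=ev=i_T^*g(v)$ for some $v$, and $x=g(v)$. So the image of $g$
contains $\bigcap_{\Gamma}e_{\Gamma}M$, and the last assertion follows
from the two equalities.
\medskip

\noindent
{\sl Example 1 (spheres).} Let $X$ be the unit sphere of
${\bf R}\oplus{\bf C}^n$, with $n\geq1$. Its fixed points are the two
poles, so that $H^*_T(X^T)=S_T\times S_T$. The class $t=g(1,0)$ is the
Thom class of the first pole, and $(1,t)$ is a basis of $M$. Since
$g(1,1)=e$, we have
$$g(f_1,f_2)=(f_1-f_2)\,t+ef_2 .$$
Thus $(f_1,f_2)$ extends to $X^{\Gamma}$ exactly when $f_1\equiv f_2$
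(mod $e_{\Gamma}$), and to $X$ exactly when $f_1\equiv f_2$ (mod $e$).
\medskip

\noindent
{\sl Example 2 (the suspension of a torus).} Let $T=S^1\times S^1$ act
in the standard way on ${\bf C}^2$, and let
$$X=\{(s,z_1,z_2)\in[-1,1]\times{\bf C}^2\ :\ |z_1|=|z_2|=1-s^2\}.$$
By Mayer--Vietoris, $i_T^*$ identifies $M$ with the set of pairs of
polynomials having the same constant term. The action is free away
from the two poles, so that $I=S_T\times S_T$, and
$I/{\rm im}\,i_T^*\simeq{\bf Q}$ is spanned by $(1,0)$. Accordingly,
$$g(1,0)=(\chi_1\chi_2,0)=\chi_1\cdot(\chi_2,0)=\chi_2\cdot(\chi_1,0)$$
is divisible in $M$ by $\chi_1$ and by $\chi_2$, but not by
$e=\chi_1\chi_2$.

\end{document}
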